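# A short proof of Brown's theorem on twisted Yangians and finite W-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown proved that the finite W-algebra of a nilpotent element of Jordan type $(l^n)$ in $\mathfrak{so}_{nl}$ or $\mathfrak{sp}_{nl}$ is a twisted Yangian of level $l$. We give a short proof that uses no structure theory of W-algebras. Invariance of the generators, the hard part of the original proof, is read off from the identity $(z+F)(z+F)^{-1}=1$, where $F$ is the matrix of generators of the Lie algebra. We also recover Brown's presentation and his explicit generators.

## 1. Introduction

**Previous results.** Rectangular finite W-algebras of type A were related to Yangians by Ragoucy and Sorba [RS] and by Brundan and Kleshchev [BK]. In types B, C and D, Ragoucy [R] treated the Poisson case and Brown [B1] proved the theorem stated below.

Brown writes down generators as row determinants. He proves their invariance through six lemmas of commutator calculations, with separate cases for even and odd $l$ [B1, §4]. He deduces generation from the PBW theorem for W-algebras [P, GG], and finds the relations using a Jacobian lemma of Brundan and Kleshchev.

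Later approaches cover more orbits with heavier tools. De Sole, Kac and Valeri [DKV] construct a Lax operator for every nilpotent element, and prove its invariance using a localized completed Rees algebra; see also [B2]. Lu, Peng, Tappeiner, Topley and Wang [LPTTW] use parabolic presentations and quantizations of symplectic singularities, and they quote Brown's theorem for some rectangular cases.

**What is new.** The theorem is Brown's. The contribution here is the proof, which has two steps, each uniform in the type and in the parity of $l$.

1. One block column of the resolvent $(z+F)^{-1}$ satisfies a linear recursion modulo the Whittaker ideal. Solving it produces the generators, including their shifts, and proves their invariance (§4). No commutator with a determinant is computed, and no localization is needed.
2. One leading-term calculation shows that these elements generate (§5).

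The main statement uses only the definitions and the PBW theorem for Lie algebras. No result of [B1] is used.

**Borrowed ideas.** Corner entries of powers of a generator matrix were used as Whittaker vectors by Poletaeva and Serganova [PS] for the queer Lie superalgebra. In type A, Derkachov and Getta [DG] use the invariance of the corner block of the resolvent, and relate the corresponding quasideterminant to the generators of [BK]. Our matrix $L(u)$ is, up to normalization, the Lax operator of [DKV]. Lemma 3 is a form of the easy half of the PBW theorem of [P]. Injectivity of the Miura map is due to Lynch [L]; we include a proof by the standard density argument.

## 2. The theorem

We follow the conventions of [B1]. Fix $n,l\ge1$ and $\epsilon=\pm1$. Put $d=l-1$ and $\phi=(-1)^{d}\epsilon$, and assume $\phi=1$ if $n$ is odd. Index $k\times k$ matrices by $\mathcal I_k=\{1-k,3-k,\dots,k-1\}$. Put $\hat a=0$ for $a\ge0$ and $\hat a=1$ for $a<0$.

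**The W-algebra.** Let $\mathfrak g\subset\mathfrak{gl}_{nl}(\mathbb C)$ be the $(-1)$-eigenspace of the anti-involution
$$e_{ab}^\dagger=\epsilon^{\hat a+\hat b}e_{-b,-a}.$$
It is spanned by the elements $f_{ab}=e_{ab}-e_{ab}^\dagger$.

Fix a bijection $\mathcal I_{nl}\cong\mathcal I_n\times\mathcal I_l$, written $a=(i,p)$ with $p=\operatorname{col}a$, such that $-a=(-i,-p)$. If $\epsilon=-1$, require $a>0$ whenever $p>0$, or $p=0$ and $i>0$. Grade $\mathfrak g$ by $f_{ab}\in\mathfrak g(\operatorname{col}b-\operatorname{col}a)$, and put
$$\mathfrak m=\bigoplus_{k<0}\mathfrak g(k),\qquad \mathfrak h=\mathfrak g(0),\qquad \mathfrak p=\bigoplus_{k\ge0}\mathfrak g(k).$$

Let $e\in\mathfrak g(2)$ be the element supported on the positions $((i,p-2),(i,p))$ whose entry there is $1$ whenever $p\ge2$, or $p=1$ and $i\ge0$. Put $\chi(x)=\frac12\operatorname{tr}(ex)$ for $x\in\mathfrak g$. It vanishes on $\mathfrak g(k)$ for $k\neq-2$.

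Let $I$ be the left ideal of $U(\mathfrak g)$ generated by all $x-\chi(x)$ with $x\in\mathfrak m$. Let $\operatorname{pr}$ be the projection of $U(\mathfrak g)=U(\mathfrak p)\oplus I$ onto $U(\mathfrak p)$. The finite W-algebra is
$$W=\{w\in U(\mathfrak p):\operatorname{pr}[x,w]=0\text{ for all }x\in\mathfrak m\}=\{w\in U(\mathfrak p):Iw\subset I\}.$$
The second description shows that $W$ is a subalgebra, and that $\operatorname{pr}y\in W$ whenever $y\in U(\mathfrak g)$ commutes with $\mathfrak m$.

Put $\rho_p=(np-\epsilon\operatorname{sgn}p)/2$, so that $\rho_0=0$. The Miura map is the homomorphism $\mu:U(\mathfrak p)\to U(\mathfrak h)$ that kills $\mathfrak g(k)$ for $k>0$ and sends $f_{ab}\in\mathfrak h$ to $f_{ab}-\delta_{ab}\rho_{\operatorname{col}a}$.

**The twisted Yangian** (see [MNO]). The Yangian $Y_n$ has generating matrix $T(u)$, coproduct $\Delta T_{ij}=\sum_kT_{ik}\otimes T_{kj}$, and an automorphism
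$$\tau T_{ij}(u)=\phi^{\hat\imath+\hat\jmath}T_{-j,-i}(-u).$$
The twisted Yangian $Y=Y_n^\phi\subset Y_n$ is generated by the coefficients $S_{ij}^{(r)}$ of
$$S(u)=\tau(T(u))\,T(u)=1+\sum_{r\ge1}S^{(r)}u^{-r}.$$
It satisfies $\Delta S_{ij}=\sum_{h,k}S_{hk}\otimes\tau(T_{ih})T_{kj}$. For $0\le p\in\mathcal I_l$ there are evaluation homomorphisms to $U(\mathfrak h)$:
$$\operatorname{ev}_pT_{ij}(u)=\delta_{ij}+\frac{f_{(i,p),(j,p)}}{u}\quad(p>0),\qquad \operatorname{ev}_0S_{ij}(u)=\delta_{ij}+\frac{f_{(i,0),(j,0)}}{u+\phi/2}.$$
The homomorphism $\kappa_l:Y\to U(\mathfrak h)$ takes the iterated coproduct with $\lceil l/2\rceil$ factors, applies these maps to the factors in increasing order of $p$, and multiplies.

Call $(i,j,r)$ *admissible* if $1\le r\le l$ and either $i+j<0$, or $i+j=0$ and $\phi=(-1)^r$.

**Theorem (Brown).**

**(a)** $\mu(W)=\kappa_l(Y)$.

**(b)** *The map $\mu$ is injective on $W$. The kernel of $\kappa_l$ is the two-sided ideal $K$ generated by the following elements, for $i,j\in\mathcal I_n$ and $r>l$:*
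$$S_{ij}^{(r)}\quad(l\text{ even}),\qquad S_{ij}^{(r)}+\tfrac\phi2S_{ij}^{(r-1)}\quad(l\text{ odd}).$$
*Thus $W\cong Y/K$.*

**(c)** *Brown's elements $s_{ij}(\omega_r)$, recalled in §6, lie in $W$ and satisfy $\mu(s_{ij}(\omega_r))=\kappa_l(S_{ij}^{(r)})$. The ordered monomials in those with $(i,j,r)$ admissible form a basis of $W$.*

Part (a) is the main theorem [B1, Theorem 1.1], and (c) contains [B1, Theorem 1.2]. We prove (a) in §§3–5 and the rest in §6.

## 3. A matrix with the required Miura image

We first remove the signs from $e$ by rescaling the basis. The labelling rule gives
$$\epsilon^{\hat a}=1,\ \phi^{\hat\imath},\ \epsilon\qquad\text{for }a=(i,p)\text{ with }p>0,\ p=0,\ p<0.$$
Since $e^\dagger=-e$, the entry of $e$ in position $((i,p-2),(i,p))$ is therefore
$$1,\ \phi^{\hat\imath},\ -\phi^{1+\hat\imath},\ -1\qquad\text{for }p\ge2,\ p=1,\ p=0,\ p<0.$$
Put $c_p=1,-\phi,-1$ for $p>0$, $p=0$, $p<0$ respectively, and define
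$$\gamma_{-d}=1,\qquad\gamma_p=-c_p\gamma_{p-2},\qquad\sigma_{(i,p)}=\gamma_p\phi^{\hat\imath\hat p}.$$
Then the entry above equals $-\sigma_{(i,p-2)}\sigma_{(i,p)}$.

Use the matrix units $E_{ab}=\sigma_a\sigma_be_{ab}$, and identify $\mathfrak{gl}_{nl}$ with $M_n\otimes M_l$ by $E_{(i,p),(j,q)}=e_{ij}\otimes e_{pq}$. Then
$$e=-1\otimes N,\qquad N=\sum_{p>-d}e_{p-2,p}.$$
Put $\theta_a=\epsilon^{\hat a}\sigma_a\sigma_{-a}$. We have $\epsilon^{\hat a+\widehat{-a}}=\epsilon$ and $\phi^{\hat\imath+\widehat{-\imath}}=\phi$, because the index $0$ occurs only when the relevant sign is $1$. It follows that
$$E_{ab}^\dagger=\theta_a\theta_bE_{-b,-a},\qquad\theta_a\theta_{-a}=\epsilon,\qquad\theta_{(i,p)}\theta_{(j,p)}=\phi^{\hat\imath+\hat\jmath}.\tag{1}$$

The map $\pi(y)=y-y^\dagger$ from $\mathfrak{gl}_{nl}$ to $\mathfrak g$ commutes with $\operatorname{ad}\mathfrak g$. Let $F$ be the matrix over $U(\mathfrak g)$ with entries
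$$F_{ab}=\pi(E_{ab})=\sigma_a\sigma_bf_{ab},$$
and let $\mathbf F_{pq}=(F_{(i,p),(j,q)})_{i,j}$ be its $n\times n$ blocks. Since $\chi(F_{ab})=\operatorname{tr}(eE_{ab})$,
$$\chi(\mathbf F_{pq})=-\delta_{q,p-2}\cdot1.\tag{2}$$

For $p\le q$ in $\mathcal I_l$, put
$$H_{pq}=\mathbf F_{pq}+\delta_{pq}\left(u+\rho_p+\tfrac\epsilon2\delta_{p0}\right).$$
Define
$$L(u)=\sum H_{p_1q_1}H_{p_2q_2}\cdots H_{p_kq_k},\tag{3}$$
summing over all ways of cutting $\mathcal I_l$ into nonempty consecutive intervals $[p_1,q_1]<\dots<[p_k,q_k]$. This is a monic polynomial of degree $l$ over $M_n(U(\mathfrak p))$. Finally, put
$$\nu(u)=\begin{cases}u^l&l\text{ even},\\u^{l-1}(u+\phi/2)&l\text{ odd},\end{cases}\qquad Z(u)=\frac{L(u)}{\nu(u)}=1+\sum_{r\ge1}Z^{(r)}u^{-r}.$$

**Lemma 1.** $\mu(Z(u))=\kappa_l(S(u))$.

*Proof.* The map $\mu$ kills $H_{pq}$ for $p<q$. Also $\epsilon=\phi$ if $0\in\mathcal I_l$. Hence
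$$\mu(L(u))=\prod_{p\in\mathcal I_l}\left(u+\tfrac\phi2\delta_{p0}+\mathbf F_{pp}\right),$$
with $p$ increasing from left to right.

By (1), $F_{(i,-p),(j,-p)}=-\phi^{\hat\imath+\hat\jmath}F_{(-j,p),(-i,p)}$. So for $p>0$,
$$\operatorname{ev}_pT(u)=1+u^{-1}\mathbf F_{pp},\qquad\operatorname{ev}_p\tau T(u)=1+u^{-1}\mathbf F_{-p,-p}.$$
For odd $l$ we also have $\operatorname{ev}_0S(u)=1+(u+\phi/2)^{-1}\mathbf F_{00}$. By the formulas for $S$ and $\Delta S$, the matrix $\kappa_l(S(u))$ is the product of these $l$ matrices in the same increasing order. ∎

## 4. Invariance

**Proposition 2.** *All $Z_{ij}^{(r)}$ lie in $W$.*

*Proof.* Put $z=u-(nd-\epsilon)/2$ and
$$R=(z+F)^{-1}\in M_{nl}(U(\mathfrak g))[[u^{-1}]].$$
For $p\in\mathcal I_l$, let $X_p$ be the $n\times n$ matrix $(\operatorname{pr}R_{(i,p),(j,-d)})_{i,j}$.

*Step 1: $X_d$ has coefficients in $W$.* For $x=\sum x_{ab}E_{ab}\in\mathfrak g$, the equivariance of $\pi$ gives
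$$[x,F_{ab}]=\sum_c\,(x_{ca}F_{cb}-x_{bc}F_{ac}).$$
Thus two derivations of the matrix ring agree on $z+F$: entrywise $\operatorname{ad}x$, and the commutator with the transpose of the scalar matrix $(x_{ab})$. They then agree on its inverse, so the same formula holds with $R$ in place of $F$.

If $x\in\mathfrak m$, then $x_{bc}=0$ unless $\operatorname{col}c<\operatorname{col}b$. Hence
$$[x,R_{ab}]=\sum_cx_{ca}R_{cb}\qquad(x\in\mathfrak m,\ \operatorname{col}b=-d).\tag{4}$$
For the same reason, the right side vanishes when $\operatorname{col}a=d$. So these entries $R_{ab}$ commute with $\mathfrak m$, and their projections have coefficients in $W$.

*Step 2: a recursion.* Let $\operatorname{col}a=p$ and $\operatorname{col}b=-d$. We apply $\operatorname{pr}$ to
$$\delta_{ab}=zR_{ab}+\sum_cF_{ac}R_{cb}.$$
If $\operatorname{col}c\ge p$, then $F_{ac}\in\mathfrak p$, so $\operatorname{pr}(F_{ac}R_{cb})=F_{ac}\operatorname{pr}R_{cb}$.

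If $\operatorname{col}c<p$, then $F_{ac}=E_{ac}-\theta_a\theta_cE_{-c,-a}$ lies in $\mathfrak m$. By (4) and (1), $[F_{ac},R_{cb}]=(1-\epsilon\delta_{c,-a})R_{ab}$. Therefore
$$\operatorname{pr}(F_{ac}R_{cb})=\chi(F_{ac})\operatorname{pr}R_{cb}+(1-\epsilon\delta_{c,-a})\operatorname{pr}R_{ab}.$$
There are $n(p+d)/2$ such indices $c$, and $-a$ is one of them exactly when $p>0$. So the scalars multiplying $\operatorname{pr}R_{ab}$ add up to
$$z+\frac{n(p+d)}2-\epsilon\,\mathbf 1_{p>0}=u+\rho_p+\frac\epsilon2\delta_{p0}.$$
Use (2) for the terms containing $\chi$, and set $X_{-d-2}=1$ to account for $\delta_{ab}$. We obtain
$$X_{p-2}=\sum_{q\ge p}H_{pq}X_q\qquad(p\in\mathcal I_l).\tag{5}$$

*Step 3: solving it.* Start from (5) with $p=-d$, and substitute (5) repeatedly until only $X_d$ remains. By (3), the result is
$$1=L(u)X_d.$$
The series $u^{-l}L(u)$ has constant term $1$, so it is invertible. Its inverse is $u^lX_d$, which has constant term $1$ and, by Step 1, coefficients in $M_n(W)$. Inverting $u^lX_d$ by a geometric series shows that $L(u)$, and hence $Z(u)$, has coefficients in $M_n(W)$. ∎

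## 5. Generation

Filter $U(\mathfrak p)$ by giving $\mathfrak g(k)$ the *weight* $k+1$. A commutator lowers weight by one, so $\operatorname{gr}U(\mathfrak p)=\operatorname{Sym}\mathfrak p$. The *symbol* of a nonzero element is its leading term in $\operatorname{Sym}\mathfrak p$. Let $\mathfrak g^e$ be the centralizer of $e$ in $\mathfrak g$.

**Lemma 3.** *The symbol of every nonzero $w\in W$ lies in $\operatorname{Sym}\mathfrak g^e$.*

*Proof.* For $x\in\mathfrak m$, let $\partial_x$ be the constant-coefficient derivation of $\operatorname{Sym}\mathfrak p$ given by $\partial_xy=\chi([x,y])$ for $y\in\mathfrak p$.

Take $x\in\mathfrak g(-k-2)$ with $k\geq0$, and homogeneous $y_1,\dots,y_m\in\mathfrak p$ of total weight $\lambda$. Moving $x$ to the right gives
$$[x,y_1\cdots y_m]=\sum_{\emptyset\ne A\subset\{1,\dots,m\}}\Big(\prod_{t\notin A}y_t\Big)x_A,\tag{6}$$
where $x_A=[\cdots[x,y_{t_1}],\dots,y_{t_s}]$ for $A=\{t_1<\dots<t_s\}$. Now apply $\operatorname{pr}$.

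- If $x_A\in\mathfrak p$, the term is unchanged and has weight $\lambda-k-1-|A|$.
- If $x_A\in\mathfrak m$, then $x_A$ is replaced by $\chi(x_A)$. This vanishes unless $x_A\in\mathfrak g(-2)$, and in that case the term has weight $\lambda-k-|A|$.

Only the terms of the second kind with $|A|=1$ reach weight $\lambda-k-1$. So $\operatorname{pr}[x,\cdot\,]$ lowers weight by at least $k+1$ and induces $\partial_x$ on $\operatorname{Sym}\mathfrak p$.

The symbol of $w$ is therefore killed by every $\partial_x$. The common kernel of these directional derivatives is $\operatorname{Sym}\mathfrak k$, where
$$\mathfrak k=\{y\in\mathfrak p:\chi([\mathfrak m,y])=0\}.$$
Finally, $2\chi([x,y])=\operatorname{tr}(x[y,e])$. The trace form pairs $\mathfrak m$ perfectly with $\bigoplus_{k>0}\mathfrak g(k)$, which contains $[\mathfrak p,e]$. Thus $\mathfrak k\subset\mathfrak g^e$. ∎

**Lemma 4.** *The symbols of the $Z_{ij}^{(r)}$ with $(i,j,r)$ admissible form a basis of $\mathfrak g^e$.*

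*Proof.* Give $u$ weight $2$. If the interval $[p,q]$ has $r$ elements, then $\mathbf F_{pq}$ has weight $2r-1$. So (3) gives
$$L(u)=u^l+\sum_{r=1}^lu^{l-r}\sum_{q-p=2r-2}\mathbf F_{pq}+(\text{terms of weight}\le2l-2).$$
Divide by $\nu(u)=u^l(1+O(u^{-1}))$. Modulo elements of weight less than $2r-1$, we get
$$Z_{ij}^{(r)}\equiv\pi(e_{ij}\otimes N^{r-1})=\big(e_{ij}+(-1)^r\phi^{\hat\imath+\hat\jmath}e_{-j,-i}\big)\otimes N^{r-1}.\tag{7}$$
The equality uses $(1\otimes N)^\dagger=-1\otimes N$ and, from (1), $(e_{ij}\otimes1)^\dagger=\phi^{\hat\imath+\hat\jmath}e_{-j,-i}\otimes1$.

Since $N$ is a single Jordan block, the centralizer of $e$ in $\mathfrak{gl}_{nl}$ is $M_n\otimes\mathbb C[N]$. Its image under $\pi$ is $\mathfrak g^e$, so the right sides of (7) with $1\le r\le l$ span $\mathfrak g^e$. Those indexed by $(i,j,r)$ and $(-j,-i,r)$ agree up to sign. The one indexed by $(i,-i,r)$ is nonzero exactly when $\phi=(-1)^r$. So the admissible ones span. They are nonzero matrices with disjoint supports, hence independent. ∎

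**Proof of Theorem (a).** Fix an order on the admissible triples. The ordered monomials in the admissible $Z_{ij}^{(r)}$ lie in $W$ by Proposition 2. By Lemma 4, their symbols form a homogeneous basis of $\operatorname{Sym}\mathfrak g^e$, so they are linearly independent. By Lemma 3, we can lower the weight of any nonzero $w\in W$ by subtracting a linear combination of them. Induction on weight shows that
$$\text{the ordered monomials in the admissible }Z_{ij}^{(r)}\text{ form a basis of }W.\tag{8}$$
In particular, the $Z_{ij}^{(r)}$ with $r\ge1$ generate $W$. By Lemma 1, their images under $\mu$ are the generators $\kappa_l(S_{ij}^{(r)})$ of $\kappa_l(Y)$. ∎

## 6. The presentation and Brown's generators

### Injectivity of the Miura map

Grade $U(\mathfrak p)$ by giving $\mathfrak g(k)$ degree $k$. Suppose that $0\ne w\in W$ and $\mu(w)=0$. Then the lowest nonzero homogeneous component $w_0$ of $w$ has positive degree.

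After applying $\operatorname{pr}$ to (6), the terms with $x_A\in\mathfrak p$ lower degree by $k+2$, and the other nonzero terms lower it by $k$. The component of degree $\deg w_0-k-2$ of the equation $\operatorname{pr}[x,w]=0$ therefore says that $[x,w_0]\in U(\mathfrak g)\mathfrak m$.

Let $P\neq0$ be the leading term of $w_0$ for the ordinary PBW filtration. It is then an $\mathfrak m$-invariant element of
$$\operatorname{Sym}\mathfrak p\cong\operatorname{Sym}(\mathfrak g/\mathfrak m)\cong\mathbb C[\mathfrak h\oplus\mathfrak m],$$
where the last identification uses the trace form. Since $w_0$ has positive degree, $P$ vanishes on $\mathfrak h$. By invariance it vanishes on the image of
$$\mathfrak m\times\mathfrak h\to\mathfrak h\oplus\mathfrak m,\qquad(x,y)\mapsto\exp(\operatorname{ad}x)\,y.$$
The element $h=-\sum_a(\operatorname{col}a)e_{aa}\in\mathfrak h$ acts on $\mathfrak g(k)$ by $k$. So the differential $(x,y)\mapsto[x,h]+y$ of this map at $(0,h)$ is bijective. The image thus contains a nonempty open set, and $P=0$. This is a contradiction.

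### The kernel of $\kappa_l$

We use one standard consequence of the relations of $Y$ [MNO, §§3.6–3.8, 3.14]. If $Y$ is filtered by $\deg S_{ij}^{(r)}=r$, then $\operatorname{gr}Y$ is commutative, and in it
$$S_{ij}^{(r)}=(-1)^r\phi^{\hat\imath+\hat\jmath}S_{-j,-i}^{(r)}.$$
In $\operatorname{gr}(Y/K)$ the generators with $r>l$ vanish as well. Hence the ordered monomials in the admissible $S_{ij}^{(r)}$ span $Y/K$.

By (a) and injectivity, $\psi=(\mu|_W)^{-1}\circ\kappa_l$ is a homomorphism $Y\to W$. By Lemma 1 it sends $S(u)$ to $Z(u)$. The generators of $K$ are the coefficients of the negative powers of $u$ in $\nu(u)S(u)$. They are killed by $\psi$, because $\nu(u)Z(u)=L(u)$ is a polynomial. The induced map $Y/K\to W$ sends the spanning monomials to the basis (8), so it is an isomorphism. This proves (b). ∎

### Brown's generators

Let $\Omega$ be the $l\times l$ matrix over $M_n(U(\mathfrak p))[u]$ with
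$$\Omega_{pq}=\big(\phi^{\hat\imath\hat p+\hat\jmath\hat q}f_{(i,p),(j,q)}\big)_{i,j}+\delta_{pq}(u+\rho_p)\quad(p\le q),\qquad\Omega_{p,p-2}=c_p,$$
and all other entries zero. For odd $l$, let $\bar\Omega$ be obtained by deleting the summand $u$ from $\Omega_{00}$. These are the matrices of [B1] after applying the homomorphism $s$ defined there.

Brown's element $s_{ij}(\omega_r)$ is the $(i,j)$ entry of the coefficient of $u^{l-r}$ in
$$s(\omega(u))=\begin{cases}\operatorname{rdet}\Omega&l\text{ even},\\ \operatorname{rdet}\Omega+\sum_{k\ge1}(-2\phi u)^{-k}\operatorname{rdet}\bar\Omega&l\text{ odd}.\end{cases}$$
Here $\operatorname{rdet}$ is the determinant with its factors written in row order. By Lemma 1, Proposition 2 and (8), part (c) follows once we show that $s(\omega(u))=u^lZ(u)$.

A permutation contributes to $\operatorname{rdet}\Omega$ only if it is a product of cycles on consecutive intervals $[p,q]$, each sending $p\mapsto q$ and $t\mapsto t-2$ for $p<t\le q$. Including its sign, such a cycle contributes
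$$\Omega_{pq}\prod_{t\in\mathcal I_l,\ p<t\le q}(-c_t)=\gamma_p\gamma_q\Omega_{pq}=\mathbf F_{pq}+\delta_{pq}(u+\rho_p).$$
This is $H_{pq}$ unless $p=q=0$. For even $l$ we conclude that $\operatorname{rdet}\Omega=L(u)=u^lZ(u)$.

For odd $l$, replace $H_{00}$ in (3) by $t+\mathbf F_{00}$, where $t$ is a scalar variable. The result has the form $A+tB$. Its values at $t=u$, $t=0$ and $t=u+\phi/2$ are $\operatorname{rdet}\Omega$, $\operatorname{rdet}\bar\Omega$ and $L(u)$ respectively. Summing the geometric series gives
$$s(\omega(u))=A+uB-\frac{\phi/2}{u+\phi/2}\,A=\frac{u}{u+\phi/2}\,L(u)=u^lZ(u).$$
This proves (c). ∎
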